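\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\CC{\mathcal C}
\newcommand\UU{\mathfrak U}
\newcommand\RR{\mathcal R}

\title{Gluing Reddening Sequences and Theta Bases for Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two exchange matrices with reddening sequences can be glued along any common principal submatrix so that the result again has a reddening sequence. It follows that a partially specified exchange matrix can be completed to one with a reddening sequence exactly when all its fully specified principal submatrices have one. In particular, every oriented graph underlies a quiver whose upper cluster algebra has a theta basis.
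\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra \cite{FZ02} is built from a skew-symmetrizable integer matrix $B=(b_{ij})_{i,j\in I}$, the \emph{exchange matrix}, by iterating an operation called \emph{mutation}. Each step produces a new \emph{cluster} of generators, and every element of the algebra is a Laurent polynomial in every cluster. The ring of all rational functions with this Laurent property is the \emph{upper cluster algebra}. When $B$ is skew-symmetric, we identify it with the quiver that has $\max(b_{ij},0)$ arrows from $i$ to $j$.

A basic problem is to find canonical bases of these rings. In finite type the cluster monomials form an \emph{atomic} basis: their nonnegative combinations are exactly the elements that are positive in every cluster \cite{Cer11}. Gunawan and Musiker \cite{GM15} proved this combinatorially in type $D$, and they ended by asking what happens for general cluster algebras. Atomic bases need not exist \cite{LLZ14}. The accepted replacement is the family of \emph{theta functions} of Gross, Hacking, Keel and Kontsevich \cite{GHKK18}, which is atomic for a larger atlas of charts \cite{Man17}.

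The standard way to show that theta functions form a basis of the upper cluster algebra is to exhibit a \emph{reddening sequence}, a sequence of mutations that makes all $c$-vectors negative. The same hypothesis gives generic bases \cite{Qin24} and refined Donaldson--Thomas invariants \cite{Kel11}. It is therefore important to know which matrices have such a sequence.

Muller \cite{Mul16} showed that the property is invariant under mutation and passes to full subquivers. In the other direction, the main general tool is \emph{triangular extension}: two disjoint quivers with reddening sequences may be joined by arrows that all point the same way \cite{GaM17,CL19,BM20}. This creates no new oriented cycles. The component preserving mutations of \cite{BMRYZ} also work with a partition of the vertices into disjoint parts.

Our first result, Theorem~\ref{thm:gluing}, allows the two pieces to overlap in an arbitrary set of vertices. It gives an explicit reddening sequence for the union, provided that there are enough arrows from one non-shared part to the other. Its simplest case is the following dichotomy.

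\begin{theorem}\label{thm:entry}
Fix a symmetrizer, two indices $i\ne j$, and all entries of $B$ except $b_{ij}$ and $b_{ji}$. If the matrices obtained by deleting $i$ and by deleting $j$ both have reddening sequences, then $B$ has one for all but finitely many values of $b_{ij}$. Otherwise $B$ has one for no value of $b_{ij}$.
\end{theorem}

Our second and main result, Theorem~\ref{thm:completion}, solves the completion problem. A partially specified exchange matrix can be completed to a matrix with a reddening sequence if and only if each fully specified principal submatrix has one. The signs of the missing entries may be prescribed freely. For positive definite matrices the analogous statement holds only for chordal patterns \cite{GJSW84}; here it holds for every pattern.

We draw two further consequences. A matrix has a reddening sequence whenever its nonzero entries grow fast enough, whatever their signs and positions (Theorem~\ref{thm:lacunary}). So the shape of a quiver is never an obstruction to a theta basis. Also, the quivers with reddening sequences are exactly the finite full subquivers of a single homogeneous countable quiver, which is isomorphic to each of its mutations (Theorem~\ref{thm:universal}).

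These are existence results. They do not settle when the theta basis is atomic for the cluster atlas, and they do not classify the matrices with reddening sequences.

Section~\ref{sec:background} recalls the facts about $c$-vectors that we use. In Section~\ref{sec:gluing} we state the gluing theorem and give examples, and in Section~\ref{sec:proof} we prove it. Section~\ref{sec:completion} contains the applications.

\section{Background: $c$-vectors and reddening sequences}\label{sec:background}

Let $I$ be a finite set. Fix a diagonal matrix $D=\operatorname{diag}(d_i)$ with positive integer entries such that $DB$ is skew-symmetric. For $a,c\in\Z^I$ put
\[
\omega(c,a)=c^{T}DBa,\qquad\text{so that}\qquad \omega(e_i,e_j)=d_ib_{ij}.
\]
Write $[x]_+=\max(x,0)$. For $K\subseteq I$, let $B_K$ be the principal submatrix on $K$. We regard $\Z^K$ as the set of vectors in $\Z^I$ that are supported on $K$.

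\begin{defin}[the maps $T_c$]
A nonzero vector $c\in\Z^I$ is \emph{sign-coherent} if its entries are all $\ge0$ or all $\le0$. In that case let $|c|$ be whichever of $\pm c$ is nonnegative, and let $d(c)$ be the greatest common divisor of the entries of $Dc$. Define $T_c\colon\Z^I\to\Z^I$ by
\[
T_c(a)=a+\frac{[\,\omega(|c|,a)\,]_+}{d(c)}\;c .
\]
\end{defin}

Since $\omega(|c|,T_c(a))=\omega(|c|,a)$, we have
\begin{equation}\label{eq:inverse}
T_{-c}\circ T_c=\mathrm{id}.
\end{equation}
If $c\in\Z^K$, then $T_c$ preserves $\Z^K$, and its restriction to $\Z^K$ depends only on $B_K$ and the $d_k$ with $k\in K$.

\begin{defin}[lists and $c$-sequences]
The \emph{initial list} is $\CC_0=\{e_i: i\in I\}$. To \emph{mutate} a list $\CC$ at a sign-coherent vector $c\in\CC$, replace $c$ by $-c$ and replace every other $a\in\CC$ by $T_c(a)$.

A \emph{$c$-sequence} of $B$ is a sequence $\sigma=(c^1,\dots,c^L)$ for which there are lists $\CC_1,\dots,\CC_L$ such that $c^s\in\CC_{s-1}$ and $\CC_s$ is the mutation of $\CC_{s-1}$ at $c^s$. It is \emph{reddening} if every vector in $\CC_L$ is $\le0$. We put
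\[
\sigma^{-1}=(-c^L,\dots,-c^1).
\]
By \eqref{eq:inverse}, mutating along $\sigma^{-1}$ leads from $\CC_L$ back to $\CC_0$.
\end{defin}

\begin{rem}
The lists obtained in this way are the sets of $c$-vectors of the seeds of $B$. Indeed, let $C$ and $G$ be the matrices of $c$-vectors and $g$-vectors of a seed with exchange matrix $B'$. They are unimodular and satisfy $DB'=C^TDBC$ and $G^TDC=D$ \cite{NZ12,GHKK18}. Hence $d_kb'_{kj}=\omega(c_k,c_j)$ and $d(c_k)=d_k$. So the usual rule $c_j\mapsto c_j+[\varepsilon b'_{kj}]_+c_k$, where $\varepsilon$ is the sign of $c_k$, is the map $T_{c_k}$.
\end{rem}

The \emph{cluster cone} of a list $\CC$ is
\[
\operatorname{Cone}(\CC)=\{x\in\R^I: x^TDc\ge0\text{ for all }c\in\CC\}.
\]
It is spanned by the $g$-vectors of the seed. It determines $\CC$, because $c$-vectors are primitive.

\begin{theorem}\label{thm:known}
The following hold for every skew-symmetrizable $B$.
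\begin{enumerate}
\item[(a)] Every $c$-vector is sign-coherent, and every cluster cone lies in a closed orthant \cite{GHKK18}.
\item[(b)] The cluster cones and their faces form a simplicial fan. Mutation at $c$ replaces a cone by its neighbor across the facet contained in $(Dc)^\perp$ \cite{GHKK18}.
\item[(c)] For $k\in I$, define $\eta_k\colon\R^I\to\R^I$ by $\eta_k(x)_k=-x_k$ and
\[
\eta_k(x)_i=x_i+[b_{ik}]_+x_k-b_{ik}\min(x_k,0)\qquad(i\ne k).
\]
This homeomorphism is linear on each cluster cone of $B$. It carries the cluster cones of $B$ to those of $\mu_k(B)$, compatibly with the change of initial seed \cite{NZ12,GHKK18}.
\item[(d)] For $K\subseteq I$, the coordinate projection $\pi\colon\R^I\to\R^K$ maps each cluster cone of $B$ into a cluster cone of $B_K$ \cite{Mul16,CL20}.
\end{enumerate}
\end{theorem}

These facts are collected, in the conventions used here, in \cite[Section~2]{Yur26}.

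If $\sigma$ is reddening, its last cone contains the negative orthant. By (a) it equals that orthant. Therefore
\begin{equation}\label{eq:last}
\text{the last list of a reddening sequence is }\{-e_i:i\in I\}.
\end{equation}

\begin{theorem}[{\cite[Proposition 0.14]{GHKK18}}]\label{thm:ghkk}
Suppose that the cluster cones of $B$ do not all lie in one half-space. Then the theta functions form a basis of the upper cluster algebra with principal coefficients, taken over a field of characteristic zero and with the frozen variables inverted.
\end{theorem}

In this situation we say that $B$ \emph{has a theta basis}. By \eqref{eq:last}, every matrix with a reddening sequence has a theta basis.

\section{The gluing theorem}\label{sec:gluing}

We use the following setup in this section and the next.
\begin{itemize}
\item $I=I_1\cup I_2$ and $K=I_1\cap I_2$. We put $J_1=I_1\setminus K$ and $J_2=I_2\setminus K$.
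\item $\sigma_1=(c^1,\dots,c^L)$ is a reddening sequence of $B_{I_1}$, and $\sigma_2$ is a reddening sequence of $B_{I_2}$.
\item $\sigma_K$ is the subsequence of $\sigma_1$ formed by the vectors that lie in $\Z^K$.
\item $M\ge0$ is an upper bound for $|d_pb_{pq}|$ over all pairs $p,q$ that lie both in $I_1$ or both in $I_2$.
\end{itemize}

\begin{defin}[test vectors]
For $j\in J_2$, put $a_j^0=e_j$. For $1\le s\le L$, put
\[
a_j^s=\begin{cases}T_{c^s}(a_j^{s-1})&\text{if }c^s\in\Z^K,\\ a_j^{s-1}&\text{otherwise.}\end{cases}
\]
\end{defin}

Thus $a_j^s\in e_j+\Z^K$. The test vectors do not depend on the entries $b_{ij}$ with $i\in J_1$ and $j\in J_2$.

\begin{theorem}[gluing]\label{thm:gluing}
Suppose that
\begin{equation}\label{eq:test}
\omega(|c^s|,a_j^{s-1})\le0\quad\text{whenever }j\in J_2\text{ and }c^s\notin\Z^K.
\end{equation}
Then the concatenation $(\sigma_1,\sigma_K^{-1},\sigma_2)$ is a reddening sequence of $B$. Condition \eqref{eq:test} holds whenever
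\begin{equation}\label{eq:bound}
d_ib_{ij}\le-(M+1)^{3^L}\quad\text{for all }i\in J_1,\ j\in J_2 .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. Exchanging the roles of $I_1$ and $I_2$ covers large entries of the opposite sign. If $K=\varnothing$, then \eqref{eq:test} holds as soon as $b_{ij}\le0$ for all $i\in J_1$ and $j\in J_2$, and we recover triangular extensions.

\begin{rem}
For a quiver $Q$, the ordered product of quantum dilogarithms along a reddening sequence does not depend on the sequence. It is the refined Donaldson--Thomas invariant $\mathbb E_Q$ \cite{Kel11}. By Lemma~\ref{lem:restrict} below, $\sigma_K$ is reddening for $Q_K$. So under \eqref{eq:test} we obtain the inclusion--exclusion formula
\[
\mathbb E_Q=\mathbb E_{Q_{I_1}}\,\mathbb E_{Q_K}^{-1}\,\mathbb E_{Q_{I_2}}.
\]
\end{rem}

\begin{exam}[acyclic matrices]\label{ex:acyclic}
Suppose that $I=\{1,\dots,n\}$ and $b_{pq}\ge0$ for $p<q$. Then $(e_n,\dots,e_1)$ is reddening. Indeed, when we mutate at $e_s$, the other members of the list are $e_r$ with $r<s$ and $-e_r$ with $r>s$, and $T_{e_s}$ fixes all of them.
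\end{exam}

\begin{exam}[oriented cycles]
Let $n\ge3$ and let $Q$ be the cycle $1\to2\to\dots\to n\to1$, with $m_r$ arrows leaving the vertex $r$. Take $I_1=\{1,\dots,n-1\}$ and $I_2=\{2,\dots,n\}$, with the sequences of Example~\ref{ex:acyclic}.

The only vector of $\sigma_1$ outside $\Z^K$ is the last one, $e_1$. At that step the test vector is
\[
e_n+m_{n-1}e_{n-1}+m_{n-2}m_{n-1}e_{n-2}+\dots+(m_2\cdots m_{n-1})e_2 .
\]
So \eqref{eq:test} reads $m_n\ge m_1m_2\cdots m_{n-1}$.

When all $m_r=1$ we have equality. This is the quiver of type $D_n$ attached to the wheel triangulation of a once-punctured $n$-gon. For $n=3$ and $m_1=m_2=2$ the condition is $m_3\ge4$. Some condition is needed, since $m_3=2$ gives the Markov quiver, which has no reddening sequence \cite{Mul16}.
\end{exam}

\begin{exam}[two triangles with a common side]
Let $x,y,x',y'$ be positive integers with $xy=x'y'=p$. Consider the quiver with
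\[
b_{12}=p,\qquad b_{23}=x,\quad b_{31}=y,\qquad b_{24}=x',\quad b_{41}=y',\qquad b_{43}=\lambda .
\]
Take $I_1=\{1,2,3\}$ and $I_2=\{1,2,4\}$. The sequence $\sigma_1=(e_3,e_2,-e_3,e_1,e_3)$ is reddening, since its successive lists are
\begin{gather*}
\{e_1+ye_3,\ e_2,\ -e_3\},\quad\{e_1+ye_3,\ -e_2,\ -e_3\},\quad\{e_1,\ -e_2-xe_3,\ e_3\},\\
\{-e_1,\ -e_2-xe_3,\ e_3\},\quad\{-e_1,\ -e_2,\ -e_3\}.
\end{gather*}
Here $\sigma_K=(e_2,e_1)$. The test vectors at steps $1$, $3$ and $5$ are
\[
e_4,\qquad e_4+x'e_2,\qquad e_4+x'e_2+(px'-y')e_1 .
\]
So \eqref{eq:test} becomes $\lambda\ge\max(0,\ px'y-xx'-yy')$. For $x=y=x'=y'=2$ and every $\lambda\ge8$, we get the reddening sequence
\[
(e_3,\ e_2,\ -e_3,\ e_1,\ e_3,\ \ -e_1,\ -e_2,\ \ e_4,\ e_2,\ -e_4,\ e_1,\ e_4).
\]
\end{exam}

\section{Proof of Theorem~\ref{thm:gluing}}\label{sec:proof}

The proof has three steps.
\begin{itemize}
\item[Step 1:] We show that $\sigma_K$ is a reddening sequence of $B_K$ (Section~\ref{sec:restrict}).
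\item[Step 2:] We follow the list of $B$ along the concatenation (Section~\ref{sec:concat}). The point is that $\sigma_K^{-1}$ undoes the whole effect of $\sigma_1$ on the part of the list indexed by $I_2$.
\item[Step 3:] We bound the test vectors (Section~\ref{sec:size}).
\end{itemize}

\subsection{Restricting a $c$-sequence}\label{sec:restrict}

The next lemma is essentially Muller's restriction theorem \cite{Mul16}. For maximal green sequences it appears in \cite{GMS18}. We need it for arbitrary $c$-sequences, so we include a proof.

\begin{lem}\label{lem:restrict}
Let $\sigma$ be a $c$-sequence of $B$ and let $K\subseteq I$. The vectors of $\sigma$ that lie in $\Z^K$, taken in order, form a $c$-sequence of $B_K$. It is reddening if $\sigma$ is reddening.
\end{lem}

\begin{proof}
We may assume that $K\ne\varnothing$. Let $\Gamma_0,\dots,\Gamma_L$ be the cones along $\sigma=(c^1,\dots,c^L)$. By Theorem~\ref{thm:known}(d), $\pi(\Gamma_s)$ lies in a cluster cone $\tau_s$ of $B_K$. This cone is unique, because $\pi(\Gamma_s)$ has nonempty interior. Fix $s$, write $c=c^s$, and let $F$ be the common facet of $\Gamma_{s-1}$ and $\Gamma_s$. It spans $(Dc)^\perp$.

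First suppose that $c\notin\Z^K$. Then $(Dc)^\perp$ projects onto $\R^K$, so $\pi(F)$ has nonempty interior. Since $\pi(F)\subseteq\tau_{s-1}\cap\tau_s$, we get $\tau_{s-1}=\tau_s$.

Now suppose that $c\in\Z^K$. Then $\pi(F)$ spans the hyperplane $H=(Dc)^\perp$ of $\R^K$. We claim that $\pi(F)$ meets the interior of no cluster cone $\tau$ of $B_K$.

By Theorem~\ref{thm:known}(c), some composite $\eta'$ of the maps $\eta_k$ for $B_K$ carries $\tau$ to the positive orthant. Let $\eta$ be the composite for $B$ along the same indices. The formula for $\eta_k$ gives $\pi\eta=\eta'\pi$. The set $\eta(F)$ is a facet of a cluster cone of the mutated matrix, so it spans $(D\tilde c)^\perp$ for some $c$-vector $\tilde c$. Its projection $\eta'(\pi(F))$ has empty interior, so $\tilde c\in\Z^K$. Since $\tilde c$ is sign-coherent, this projection misses the open positive orthant. This proves the claim.

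Hence $\pi(F)$ lies in a facet of $\tau_{s-1}$ and in a facet of $\tau_s$, and both facets span $H$. The sets $\pi(\Gamma_{s-1})$ and $\pi(\Gamma_s)$ lie on opposite sides of $H$, so the same is true of $\tau_{s-1}$ and $\tau_s$. The vector $c$ is primitive and $Dc$ is an inward normal of $\tau_{s-1}$, so $c$ belongs to the list of $\tau_{s-1}$. By Theorem~\ref{thm:known}(b), mutation at $c$ leads to $\tau_s$.

Since $\tau_0$ is the positive orthant, the first assertion follows. If $\sigma$ is reddening, then $\Gamma_L$ is the negative orthant, and so is $\tau_L$.
\end{proof}

\subsection{The concatenation is reddening}\label{sec:concat}

Assume \eqref{eq:test}. We mutate the initial list of $B$ along the three parts in turn.

\emph{Along $\sigma_1$.} Let $\CC'_s$ be the list of $B_{I_1}$ after $s$ steps of $\sigma_1$. We claim that these $s$ steps can be performed for $B$, and that they produce the list
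\[
\CC'_s\cup\{a_j^s:j\in J_2\}.
\]
This is clear for $s=0$. Assume it for $s-1$. Then $c^s\in\CC'_{s-1}$ belongs to the list, and mutation at $c^s$ turns $\CC'_{s-1}$ into $\CC'_s$. If $c^s\in\Z^K$, it sends $a_j^{s-1}$ to $a_j^s$ by definition. If $c^s\notin\Z^K$, it fixes $a_j^{s-1}$ by \eqref{eq:test}, and $a_j^s=a_j^{s-1}$. This proves the claim.

By \eqref{eq:last}, the list at the end of $\sigma_1$ is
\[
\{-e_i:i\in J_1\}\cup\{-e_k:k\in K\}\cup\{a_j^L:j\in J_2\}.
\]

\emph{Along $\sigma_K^{-1}$.} By Lemma~\ref{lem:restrict} applied to $B_{I_1}$, the sequence $\sigma_K$ is reddening for $B_K$. Its last list is therefore $\{-e_k:k\in K\}$, which is part of the current list. So $\sigma_K^{-1}$ can be performed, and it turns this part into $\{e_k:k\in K\}$.

The vector $a_j^L$ was obtained from $e_j$ by applying the maps $T_c$ along $\sigma_K$. By \eqref{eq:inverse}, it now returns to $e_j$. Each $-e_i$ with $i\in J_1$ changes only by a vector in $\Z^K$. So the list becomes
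\[
\{-e_i+\gamma_i:i\in J_1\}\cup\{e_j:j\in I_2\},\qquad\gamma_i\in\Z^K .
\]

\emph{Along $\sigma_2$.} The list now contains the initial list of $B_{I_2}$. So $\sigma_2$ can be performed, and it turns that part into $\{-e_j:j\in I_2\}$. Each remaining vector changes only by a vector in $\Z^{I_2}$. Hence, for $i\in J_1$, the vector that started this part as $-e_i+\gamma_i$ still has $i$-th entry $-1$. It is a $c$-vector, so it is $\le0$ by Theorem~\ref{thm:known}(a).

All vectors in the last list are $\le0$, as required.

\subsection{The size of the test vectors}\label{sec:size}

Let $\|\cdot\|$ be the $\ell^1$-norm, and let $R\ge1$. Suppose that $c$ and $a$ have norm at most $R$, and that they lie both in $\Z^{I_1}$ or both in $\Z^{I_2}$. Then
\[
\|T_c(a)\|\le R+MR^3\le(M+1)R^3 .
\]
Every map $T_c$ used to define $\CC'_s$ or $a_j^s$ is applied in this situation. By induction on $s$, all vectors of $\CC'_s$ and all $a_j^s$ have norm at most $(M+1)^{(3^s-1)/2}$.

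Assume \eqref{eq:bound}. Let $c=c^s\notin\Z^K$ and $a=a_j^{s-1}$. Expand $\omega(|c|,a)$ in coordinates. Since $a\in e_j+\Z^K$, the terms indexed by $J_1\times J_2$ contribute
\[
\sum_{i\in J_1}|c|_i\,d_ib_{ij}\le-(M+1)^{3^L},
\]
because $|c|_i\ge1$ for some $i\in J_1$. The other terms contribute at most
\[
M\,\|c\|\,\|a\|\le M(M+1)^{3^L-1}.
\]
So \eqref{eq:test} holds. This completes the proof of Theorem~\ref{thm:gluing}. \qed

\section{Completions and theta bases}\label{sec:completion}

\subsection{The completion theorem}

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
If $B$ has a reddening sequence, then so do both submatrices, by Lemma~\ref{lem:restrict}.

Conversely, suppose that both submatrices have one. Apply Theorem~\ref{thm:gluing} with $I_1=I\setminus\{j\}$ and $I_2=I\setminus\{i\}$. The numbers $M$ and $L$ do not depend on $b_{ij}$, so all sufficiently negative values of $b_{ij}$ work. Exchanging $i$ and $j$ handles all sufficiently positive values.
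\end{proof}

\begin{defin}[partial exchange matrices]
Fix $D$. A \emph{partial exchange matrix} consists of a set $E$ of unordered pairs in $I$ and, for each $\{i,j\}\in E$, integers $b_{ij}$ and $b_{ji}$ with $d_ib_{ij}=-d_jb_{ji}$. These integers may be zero, and the diagonal entries are zero.

A subset $A\subseteq I$ is \emph{fully specified} if all its pairs lie in $E$. A \emph{completion} is an exchange matrix with symmetrizer $D$ that has the given entries.
\end{defin}

\begin{theorem}[completion]\label{thm:completion}
For a partial exchange matrix, the following are equivalent.
\begin{enumerate}
\item[(1)] The matrix $B_A$ has a reddening sequence for every fully specified set $A$.
\item[(2)] Some completion has a reddening sequence.
\item[(3)] For every orientation of the pairs outside $E$, there is a completion with a reddening sequence such that $b_{ij}>0$ whenever $\{i,j\}\notin E$ is oriented from $i$ to $j$.
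\end{enumerate}
The completions in \textup{(2)} and \textup{(3)} have theta bases.
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Lemma~\ref{lem:restrict}.

Assume (1). We prove (3) by induction on the number of pairs outside $E$. If there are none, then $I$ is fully specified and we are done.

Otherwise, take a pair $\{i,j\}\notin E$, oriented from $i$ to $j$, and add it to $E$. Each set $A$ that becomes fully specified contains $i$ and $j$. The sets $A\setminus\{i\}$ and $A\setminus\{j\}$ were already fully specified, so their matrices have reddening sequences. By Theorem~\ref{thm:entry}, only finitely many values of $b_{ij}$ fail for $A$.

There are finitely many such sets $A$. So we can choose a positive multiple $b_{ij}$ of $d_j$ that works for all of them, and put $b_{ji}=-d_ib_{ij}/d_j$. The enlarged partial matrix satisfies (1), and the induction hypothesis applies.

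The last assertion follows from Theorem~\ref{thm:ghkk}.
\end{proof}

\begin{cor}
Let $Q$ be a quiver without oriented $3$-cycles, with arbitrary multiplicities. One can add arrows between its nonadjacent vertices, in any prescribed directions, so that the result has a reddening sequence and a theta basis.
\end{cor}

\begin{proof}
Let $E$ be the set of adjacent pairs. On a fully specified set, the arrows define a tournament without oriented $3$-cycles. Such a tournament is acyclic, so Example~\ref{ex:acyclic} gives condition (1).
\end{proof}

\subsection{Matrices with rapidly growing entries}

The \emph{weight} of a pair $\{i,j\}$ is $|d_ib_{ij}|$.

\begin{theorem}\label{thm:lacunary}
Let $n=|I|\ge2$ and $\kappa=3^{3^{n-2}}$. List the nonzero weights of all pairs, with repetitions, as $w_1\le w_2\le\dots\le w_m$. If
\[
w_{r+1}\ge(w_r+1)^\kappa\qquad\text{for }1\le r<m,
\]
then $B$ has a reddening sequence of length at most $3^{n-1}$, and hence a theta basis.
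\end{theorem}

\begin{proof}
The hypothesis passes to principal submatrices. We show by induction on $|A|$ that $B_A$ has a reddening sequence of length at most $3^{|A|-1}$, for every nonempty $A\subseteq I$.

If $B_A=0$, use Example~\ref{ex:acyclic}. Otherwise, let $\{i,j\}$ be the pair of largest weight in $A$, labeled so that $b_{ij}<0$. Let $M$ be the largest weight among the other pairs in $A$, or $0$ if there are no other pairs. Then
\[
|d_ib_{ij}|\ge(M+1)^\kappa .
\]
This follows from the hypothesis if $M>0$, and it is trivial if $M=0$.

By induction, the matrices on $A\setminus\{j\}$ and $A\setminus\{i\}$ have reddening sequences $\sigma_1$ and $\sigma_2$ of length at most $3^{|A|-2}\le3^{n-2}$. So \eqref{eq:bound} holds, and Theorem~\ref{thm:gluing} applies. Each of the three parts of the resulting sequence has length at most $3^{|A|-2}$.
\end{proof}

\begin{cor}
Fix any symmetrizer $D$ and any finite oriented graph without loops, multiple edges or $2$-cycles. There is an exchange matrix with symmetrizer $D$ that has a reddening sequence and a theta basis, and in which $b_{ij}>0$ exactly when $i\to j$ is an edge.
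\end{cor}

\begin{proof}
Order the edges in any way. Give them weights that are multiples of $\prod_i d_i$ and that grow as in Theorem~\ref{thm:lacunary}.
\end{proof}

\subsection{A universal quiver}

Let $\RR$ be the class of finite quivers with a reddening sequence. By a \emph{countable quiver} we mean a skew-symmetric integer matrix indexed by a countable set. We do not require local finiteness, and mutation is given by the usual formula. A quiver is \emph{homogeneous} if every isomorphism between finite full subquivers extends to an automorphism.

\begin{theorem}\label{thm:universal}
Up to isomorphism, there is a unique homogeneous countable quiver $\UU$ whose finite full subquivers are exactly the members of $\RR$. For every vertex $k$, the quiver $\mu_k(\UU)$ is isomorphic to $\UU$.
\end{theorem}

\begin{proof}
The class $\RR$ has countably many isomorphism types. It is closed under full subquivers by Lemma~\ref{lem:restrict}. By Theorem~\ref{thm:gluing}, any two of its members can be amalgamated over a common full subquiver, possibly empty. Fra\"iss\'e's theorem \cite[Section 7.1]{Hod93} now gives the first assertion.

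The same theorem characterizes $\UU$ among countable quivers by two properties. First, all its finite full subquivers lie in $\RR$. Second, if $A\subset\UU$ is a finite full subquiver and $A$ is also a full subquiver of some $A'\in\RR$, then the inclusion of $A$ extends to an embedding of $A'$ in $\UU$.

We check both properties for $\mu_k(\UU)$. We use that $\RR$ is closed under mutation \cite{Mul16}, and that $\mu_k$ commutes with restriction to any set containing $k$.

A finite full subquiver of $\mu_k(\UU)$ containing $k$ is a mutation of a member of $\RR$, so it lies in $\RR$. Every other finite full subquiver is contained in one of these. This gives the first property.

For the second, let $A\subset\mu_k(\UU)$ and $A\subseteq A'\in\RR$. If $k\notin A$, we amalgamate $A\cup\{k\}$ with $A'$ over $A$. So we may assume that $k\in A$. Then $\mu_k(A)\subset\UU$ and $\mu_k(A')\in\RR$. Hence $\mu_k(A')$ embeds in $\UU$ over $\mu_k(A)$. Mutating back gives the required embedding of $A'$.
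\end{proof}

The finite universal quivers of Fomin, Igusa and Lee \cite{FIL21} are of a different kind: their mutation classes contain all quivers of a given size, including those without reddening sequences.

\subsection{Further directions}

We do not know whether Theorem~\ref{thm:gluing} has a converse. Is every matrix of size at least two with a reddening sequence mutation equivalent to one that satisfies \eqref{eq:test}, for some choice of proper subsets $I_1$ and $I_2$? A positive answer would give an inductive description of all such matrices.

The bound \eqref{eq:bound} is much larger than the thresholds in our examples. It would be useful to determine exactly the finite set of exceptional values in Theorem~\ref{thm:entry}.

Finally, our results say nothing about atomicity for the cluster atlas. This is known when the $g$-vector fan is dense \cite[Corollary 9.1]{Yur26}, but density forces finite mutation type \cite{Yur26}, and gluing with large entries usually leaves that class.

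\end{document}
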